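\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Haus}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Child}{\mathsf{Child}}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\numberwithin{equation}{section}

\begin{document}

\title{Dimension of caloric measure via barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Badger and Genschaw that caloric measure on a domain in $\RR^{n}\times\RR$ is absolutely continuous with respect to the parabolic Hausdorff measure $\Haus^n$ and is carried by a set of parabolic dimension at most $n+2-\beta_n$, with $\beta_n>0$ independent of the domain. The proof also removes their hypothesis on regularity of the boundary. It uses a single property of caloric measure, domination by supertemperatures, which is immediate from the definition. When the complement of the domain has full content in a cube, a bump function on that cube is uniformly close to a temperature on the domain. Pasting these temperatures together makes the measure of most cubes so small that a union bound finishes the proof.
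\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain in space-time $\RR^{n+1}=\RR^n\times\RR$ and let $p\in\Omega$. The solution of the Dirichlet problem for the heat equation $u_t=\Delta_X u$, evaluated at $p$, is an average of the boundary data. The measure $\omega^p_\Omega$ that performs this average is the \emph{caloric measure} of $\Omega$ with pole $p$. It records where a Brownian motion that leaves $p$ and runs backward in time first meets the boundary. The standard reference is \cite{Watson}.

We are concerned with the size of the sets that caloric measure can see. All balls, diameters, Hausdorff measures $\Haus^\alpha$, and Hausdorff dimensions refer to the parabolic distance
\[
\dist(z,y)=\|z-y\|,\qquad \|(X,t)\|=\max\{|X|,|t|^{1/2}\}.
\]
The \emph{lower} and \emph{upper Hausdorff dimensions} of a measure are the infima of the dimensions of Borel sets of positive measure and of full measure, respectively.

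\begin{theorem}[dimension bounds]\label{main}
For each $n\geq1$, there is $\beta_n>0$ such that the following statements hold for every domain $\Omega\subsetneq\RR^{n+1}$ and every $p\in\Omega$.
\begin{enumerate}
\item[(i)] We have $\omega^p_\Omega\ll\Haus^n$. In particular, $\omega^p_\Omega$ has lower Hausdorff dimension at least $n$.
\item[(ii)] Some Borel set of Hausdorff dimension at most $n+2-\beta_n$ carries $\omega^p_\Omega$. In particular, $\omega^p_\Omega$ has upper Hausdorff dimension at most $n+2-\beta_n$, and $\omega^p_\Omega\perp\Haus^\alpha$ whenever $\alpha>n+2-\beta_n$.
\end{enumerate}
\end{theorem}

\begin{remark}[relation to the original statement]
This is the main theorem of Badger and Genschaw \cite[Theorem 1.1]{BG-caloric}, with one difference. They prove (ii) under the assumption that the irregular points of the essential boundary form a polar set. No such assumption is made here.
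\end{remark}

Part (i) follows from the work of Taylor and Watson on polar sets \cite{TW85}. It has a direct proof in \cite{BG-caloric} by comparison with the heat kernel. For completeness we give a condensed form of that proof in \S\ref{sec:lower}. What is new in this paper is the proof of (ii).

Part (ii) is the parabolic counterpart of Bourgain's theorem \cite{Bourgain} that harmonic measure in $\RR^n$ has dimension at most $n-b_n$ for some $b_n>0$. Bourgain's method was made quantitative in \cite{BG-harmonic} and reworked in \cite{ABG}, where one ring of obstacles takes the place of many. Very recently, Colbrook and Sadeghi \cite{CS} and Badger and Jain \cite{BJ} showed that $b_n$ is bounded below by an absolute constant. The shortest of their arguments, which gives $b_n\geq 2/3$ \cite[\S\S2--3]{CS}, reduces to equilibrium measures, regularizes the equilibrium potential, and derives a localized entropy inequality from the area formula. These results concern Laplace's equation. For the heat equation, we know of no earlier proof other than the one in \cite{BG-caloric}.

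That proof compares the caloric measure of the middle of a cube with the caloric measure of the whole cube, so it needs estimates from below as well as from above. These come from a caloric version of Bourgain's alternative, many concentric rings, and a strong Markov property for nested domains, which is where boundary regularity enters. A stopping time argument with the sums $\sum\omega(Q)^{1/2}(\vol Q)^{1/2}$ then converts the comparison into a dimension bound. We need none of these steps, because we only ever bound caloric measure from above.

Here is the argument, which occupies \S\ref{sec:upper}. Let $E=\RR^{n+1}\setminus\Omega$ and take $s$ slightly less than $n+2$. Call a cube $P$ in a fixed grid \emph{full} if, in dimension $s$, no cover of $E\cap P$ by subcubes is cheaper than $P$ itself. Call a cube \emph{shielded} if its parent is full and it does not touch the boundary of its parent.
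\begin{enumerate}
\item A bump function on a full cube is within $\epsilon$ of a temperature on $\Omega$. Here $\epsilon$ is as small as we please when $s$ is close to $n+2$, and the grid does not change with $\epsilon$ (Lemma \ref{barrier}).
\item Consequently, a cube that lies in $N$ shielded cubes has caloric measure at most $\epsilon^N$ (Lemma \ref{decay}). For small $\epsilon$, we may therefore discard \emph{all} cubes of generation $k$ with $N\geq k/3$.
\item The rest of $E$ has an efficient cover (Lemma \ref{count}).
\end{enumerate}

Several ingredients are borrowed. The distinction between cubes of large and small content, and the use of potentials of Frostman measures as comparison functions, are due to Bourgain; we use net contents as in \cite{BG-caloric}. Frostman's lemma with constant $1$ appears in this context in \cite{BG-harmonic}. The idea that nearly full content produces a measure which imitates a smooth density was used in the parabolic plane, for a different purpose, by Kuca, Orponen, and Sahlsten \cite{KOS}. Moving the source of a potential onto the complement of a domain is a classical device in Runge-type approximation. Step (3) is in the spirit of dimension estimates for mean porous sets \cite{KR}. No result from these papers is used without proof.

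\section{Preliminaries I: cubes and contents}\label{sec:gmt}

Throughout, we put
\[
d=n+2\qquad\text{and}\qquad m=8(n+1).
\]
We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $n$, and $U(z,r)$ for the open ball with center $z$ and radius $r$. As usual, $\Haus^\alpha_\delta(A)$ is the infimum of $\sum_i(\diam A_i)^\alpha$ over countable covers of $A$ by sets of diameter at most $\delta$, and $\Haus^\alpha=\lim_{\delta\downarrow0}\Haus^\alpha_\delta$. The content $\Haus^\alpha_\infty$ has the same null sets as $\Haus^\alpha$.

A \emph{cube} of \emph{generation} $k\geq0$ is a set
\[
Q=(m^{-k}J,\,m^{-2k}j)+[0,m^{-k})^n\times[0,m^{-2k})\qquad(J\in\ZZ^n,\ j\in\ZZ).
\]
It has $\side Q=m^{-k}$, $\diam Q=\sqrt n\,m^{-k}$, and $\vol Q=m^{-kd}$. Each cube $P$ is partitioned by the family $\Child(P)$ of its $m^d$ subcubes of the next generation. A child $Q$ of $P$ is \emph{inner} if $\overline Q\subset\interior P$. The proportion of children that are inner is
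\begin{equation}\label{e:inner}
(1-2/m)^n(1-2/m^2)\geq 1-2(n+1)/m=3/4.
\end{equation}

\begin{definition}[full cubes]\label{d:full}
Let $E\subset\RR^{n+1}$ be closed, let $0<\rho<1$, and put $s=d-\rho$. For a cube $P$, let $c(P)$ be the infimum of $\sum_i(\side R_i)^s$ over all covers of $E\cap P$ by cubes $R_i\subset P$. (Thus $c(P)=0$ if $P$ misses $E$.) We say that $P$ is \emph{full} if $c(P)=(\side P)^s$.
\end{definition}

A cover either uses $P$ itself or splits into covers for the children of $P$. Hence
\begin{equation}\label{e:recursion}
c(P)=\min\Big\{(\side P)^s,\ \sum_{Q\in\Child(P)}c(Q)\Big\}.
\end{equation}

\begin{lemma}[Frostman's lemma for a full cube]\label{frostman}
If $P=[0,1)^{n+1}$ is full, then there is a Borel probability measure $\nu$ carried by $E\cap P$ such that
\begin{align}
\nu(U(z,r))&\lesssim r^{n+1}&&\text{for all $z\in\RR^{n+1}$ and $0<r\leq1$},\label{e:growth}\\
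\sum_{R}|\nu(R)-\vol R|&\leq 2(m^{j\rho}-1)&&\text{for all $j\geq0$},\label{e:uniform}
\end{align}
where $R$ runs over the subcubes of $P$ of generation $j$.
\end{lemma}

\begin{proof}
Choose a random descending chain of cubes, starting at $P$ and passing from each cube $R$ to a child $Q$ with probability proportional to $c(Q)$. By \eqref{e:recursion}, this probability is at most $c(Q)/c(R)$. Since $c(P)=1$, the chain visits a given cube $R$ with probability at most $c(R)\leq(\side R)^s$. The cubes in the chain have $c>0$, so they meet $E$ and their closures shrink to a point of $E$. Let $\nu$ be the distribution of that point.

A hyperplane perpendicular to a coordinate axis meets the closures of at most $2m^{j(n+1)}$ subcubes of $P$ of generation $j$. Its $\nu$ measure is thus at most $2m^{j(n+1-s)}$ for every $j$, hence zero. So $\nu$ does not charge faces of cubes, and $\nu(R)$ is exactly the probability of visiting $R$. In particular, $\nu(P)=1$ and $\nu(R)\leq(\side R)^s$ for every cube $R$.

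If $m^{-j-1}<r\leq m^{-j}$, then $U(z,r)$ meets at most $3^{n+1}$ cubes of generation $j$, each of measure at most $(mr)^{n+1}$. This gives \eqref{e:growth}. The differences $\nu(R)-\vol R$ in \eqref{e:uniform} sum to zero and each is at most $(m^{j\rho}-1)\vol R$. This gives \eqref{e:uniform}.
\end{proof}

\section{Preliminaries II: temperatures and caloric measure}\label{sec:heat}

A \emph{temperature} is a classical solution of the heat equation. The heat kernel,
\[
W(X,t)=(4\pi t)^{-n/2}e^{-|X|^2/4t}\quad(t>0),\qquad W(X,t)=0\quad(t\leq0),
\]
is a smooth temperature away from the origin. By parabolic homogeneity,
\begin{equation}\label{e:kernel}
0\leq W(z)\lesssim\|z\|^{-n}.
\end{equation}
Because $W$ is a fundamental solution,
\begin{equation}\label{e:fundamental}
\varphi=W*(\varphi_t-\Delta_X\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\RR^{n+1}).
\end{equation}
We need three textbook facts about \emph{supertemperatures} \cite[Chapter 3]{Watson}: temperatures are supertemperatures, the minimum of two supertemperatures is a supertemperature, and being a supertemperature is a local property.

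Next we recall the definition of caloric measure \cite[Chapter 8]{Watson}. It is the Borel probability measure on the essential boundary $\partial_e\Omega$ such that, for continuous $f$, the integral $\int f\,d\omega^p_\Omega$ is the value at $p$ of the Perron--Wiener--Brelot solution:
\begin{equation}\label{e:perron}
\int f\,d\omega^p_\Omega=\inf\{v(p):v\text{ belongs to the upper class of }f\}.
\end{equation}
Here $\partial_e\Omega$ is a subset of the boundary $\partial\Omega$ in the one-point compactification of $\RR^{n+1}$; which subset it is will not matter. All we need to know about the upper class is that it contains every supertemperature $v\geq0$ on $\Omega$ with $\liminf_{z\to y}v(z)\geq f(y)$ for all $y\in\partial_e\Omega$. Any mass at infinity plays no role in Theorem \ref{main}, which concerns subsets of $\RR^{n+1}$.

From now on, fix $\Omega$ and $p$, let $E=\RR^{n+1}\setminus\Omega$, and let $\omega$ be the restriction of $\omega^p_\Omega$ to $\RR^{n+1}$, viewed as an outer measure. Note that $E$ carries $\omega$.

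\begin{lemma}[comparison]\label{comparison}
Let $V\subset\RR^{n+1}$ be open. If $v\geq0$ is a supertemperature on $\Omega$ and $v\geq1$ on $\Omega\cap V$, then $\omega(V)\leq v(p)$.
\end{lemma}

\begin{proof}
The function $v$ is in the upper class of every $f\in C_c(V)$ with $0\leq f\leq1$. Apply \eqref{e:perron} and let $f$ increase to $\chi_V$.
\end{proof}

\section{Lower dimension bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $r_0=\dist(p,E)>0$. Given $y\in E$ and $0<r<r_0/4$, put $y'=y-(0,2r^2)$. If $z\in U(y,r)$, then $z-y'=(X,t)$ with $|X|<r$ and $r^2<t<3r^2$, so $W(z-y')\gtrsim r^{-n}$. Also $\|p-y'\|\geq r_0-\sqrt2\,r\geq r_0/2$. The function $W(\cdot-y')$ is a supertemperature on all of $\RR^{n+1}$ \cite[Chapter 3]{Watson}. Thus, by Lemma \ref{comparison} and \eqref{e:kernel},
\[
\omega(U(y,r))\lesssim r^n\,W(p-y')\lesssim (r/r_0)^n.
\]
Any set $A$ either misses $E$ or, for some $y\in E$, lies in $U(y,r)$ for every $r>\diam A$. Hence $\omega(A)\lesssim r_0^{-n}(\diam A)^n$ whenever $\diam A<r_0/4$. Summing over covers gives $\omega\lesssim r_0^{-n}\Haus^n$.
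\end{proof}

\section{Barriers and upper dimension bound}\label{sec:upper}

We apply Definition \ref{d:full} to $E=\RR^{n+1}\setminus\Omega$. The first lemma determines $\rho$.

\begin{lemma}[barrier on a full cube]\label{barrier}
Let $0<\epsilon<1$. If $\rho$ is sufficiently small, depending only on $n$ and $\epsilon$, then for every full cube $P$ there exist a temperature $b\geq0$ on $\Omega$ and an open set $V$ containing the closures of the inner children of $P$ such that
\[
b\geq1\ \text{ on }\Omega\cap V\qquad\text{and}\qquad b\leq\epsilon\ \text{ on }\Omega\setminus P.
\]
\end{lemma}

\begin{proof}
A translation followed by a parabolic dilation takes $P$ to $[0,1)^{n+1}$ and respects subcubes, fullness, and temperatures. So we may assume that $P=[0,1)^{n+1}$. Fix a nonnegative $\varphi\in C_c^\infty(\interior P)$, depending only on $n$, that equals $1$ on an open set $V$ containing the closures of the inner children. Put $f=\varphi_t-\Delta_X\varphi$. Let $\lambda$ be Lebesgue measure on $P$ and let $\nu$ be the measure from Lemma \ref{frostman}. We compare
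\[
\varphi(z)=\int W(z-y)f(y)\,d\lambda(y)\qquad\text{with}\qquad u(z):=\int W(z-y)f(y)\,d\nu(y),
\]
where the first formula is \eqref{e:fundamental}. Since $\nu$ has compact support in $E$, the function $u$ is a temperature on $\Omega$. It suffices to show that $|u-\varphi|\leq\epsilon/2$, for then $b=u+\epsilon/2$ satisfies $\varphi\leq b\leq\varphi+\epsilon$.

First we remove the singularity of $W$. For $0<\delta<1$, let $W_\delta$ be the product of $W$ with a continuous cutoff that takes values in $[0,1]$, vanishes near the origin, and equals $1$ outside $U(0,\delta)$. Both $\mu=\nu$ and $\mu=\lambda$ satisfy \eqref{e:growth}. Using \eqref{e:kernel} on dyadic annuli about $z$, we get
\[
\int (W-W_\delta)(z-y)\,|f(y)|\,d\mu(y)\lesssim\sum_{i=0}^\infty(2^{-i}\delta)^{-n}(2^{-i}\delta)^{n+1}=2\delta.
\]
Fix $\delta=\delta(n,\epsilon)$ so that the left side is at most $\epsilon/10$ for all $z$ and both measures.

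The function $W_\delta$ is continuous and tends to zero at infinity. Hence the functions $g_z(y)=W_\delta(z-y)f(y)$, $z\in\RR^{n+1}$, are uniformly equicontinuous and are bounded in absolute value by some $M=M(n,\epsilon)$. Fix $j=j(n,\epsilon)$ so that every $g_z$ oscillates by at most $\epsilon/10$ on every cube of generation $j$. Replacing $g_z$ on each such cube by its value at the center changes each of $\int g_z\,d\nu$ and $\int g_z\,d\lambda$ by at most $\epsilon/10$. Adding the four errors and using \eqref{e:uniform},
\[
|u(z)-\varphi(z)|\leq\frac{4\epsilon}{10}+M\sum_R|\nu(R)-\vol R|\leq\frac{4\epsilon}{10}+2M(m^{j\rho}-1).
\]
As $M$ and $j$ depend only on $n$ and $\epsilon$, this is at most $\epsilon/2$ for all sufficiently small $\rho$.
\end{proof}

Now set $\epsilon=m^{-3(d+1)}$. Fix $\rho=\rho(n)\in(0,1)$ so small that Lemma \ref{barrier} applies and $m^\rho\leq3$. A cube is \emph{shielded} if it is an inner child of a full cube. Let $N(Q)$ be the number of shielded cubes that contain the cube $Q$, counting $Q$ itself if it is shielded.

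\begin{lemma}[caloric measure behind shields]\label{decay}
Let $Q_0$ be a cube of generation $0$ with $p\notin\overline{Q_0}$. Then $\omega(Q)\leq\epsilon^{N(Q)}$ for every cube $Q\subset Q_0$.
\end{lemma}

\begin{proof}
Let $Q_0\supset Q_1\supset\dots\supset Q_k=Q$ be the cubes containing $Q$ and put $a_j=\epsilon^{N(Q)-N(Q_j)}$. Working outward from $j=k$ to $j=0$, we construct supertemperatures $v_j\geq0$ on $\Omega$ and open sets $V_j\supset\overline Q$ such that
\begin{equation}\label{e:induction}
v_j=1\ \text{ on }\Omega\cap V_j\qquad\text{and}\qquad v_j\leq a_j\ \text{ on }\Omega\setminus\overline{Q_j}.
\end{equation}
Begin with $v_k\equiv1$ and $V_k=\RR^{n+1}$. Suppose that $v_j$ and $V_j$ are given for some $j\geq1$. If $Q_j$ is not shielded, then $a_{j-1}=a_j$ and we change nothing. If $Q_j$ is shielded, take $b$ and $V\supset\overline{Q_j}$ from Lemma \ref{barrier} for the full cube $Q_{j-1}$, and define
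\[
v_{j-1}=\begin{cases}v_j&\text{on }\Omega\cap V,\\ \min\{v_j,\,a_jb\}&\text{on }\Omega\setminus\overline{Q_j}.\end{cases}
\]
These two open sets cover $\Omega$. On their intersection $v_j\leq a_j\leq a_jb$, so the two formulas agree. Thus $v_{j-1}$ is a nonnegative supertemperature on $\Omega$. On $\Omega\setminus\overline{Q_{j-1}}$, we have $v_{j-1}\leq a_jb\leq a_j\epsilon=a_{j-1}$. So \eqref{e:induction} holds for $j-1$, with $V_{j-1}=V_j\cap V$.

Finally, $N(Q_0)=0$, and Lemma \ref{comparison} gives $\omega(Q)\leq\omega(V_0)\leq v_0(p)\leq a_0=\epsilon^{N(Q)}$.
\end{proof}

\begin{lemma}[weighted count of cubes]\label{count}
Let $Q_0$ be a cube of generation $0$ and let $\mathcal D_k$ be the family of its subcubes of generation $k$. Then
\[
\sum_{Q\in\mathcal D_k}m^{-2\rho N(Q)}\,c(Q)\leq1\qquad\text{for all }k\geq0.
\]
\end{lemma}

\begin{proof}
When $k=0$, the sum is $c(Q_0)\leq1$. The sum does not increase with $k$, provided that every cube $P$ satisfies
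\begin{equation}\label{e:step}
\sum_{Q\in\Child(P)}m^{-2\rho(N(Q)-N(P))}\,c(Q)\leq c(P).
\end{equation}
If $P$ is not full, then none of its children is shielded, and \eqref{e:step} is an equality by \eqref{e:recursion}. If $P$ is full, then each of its $m^d$ children has $c(Q)\leq(\side Q)^s=m^{\rho-d}c(P)$, and at least three quarters of them are shielded by \eqref{e:inner}. The left side of \eqref{e:step} is then at most
\[
\left(\tfrac14m^{\rho}+\tfrac34m^{-\rho}\right)c(P)\leq c(P),
\]
because $x+3/x\leq4$ for $1\leq x\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We show that $\beta_n=\rho/3$ works. After a parabolic dilation, we may assume that $\dist(p,E)>\sqrt n$. Then $p\notin\overline{Q_0}$ for every cube $Q_0$ of generation $0$ that meets $E$. There are countably many such cubes, so it is enough to fix one and find a Borel set $B$ with $\omega((E\cap Q_0)\setminus B)=0$ and $\dim_H B\leq d-\rho/3$.

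Let $A_k$ be the union of the cubes $Q\in\mathcal D_k$ with $N(Q)\geq k/3$, and put
\[
B_k=(E\cap Q_0)\setminus A_k,\qquad B=\bigcup_{l\geq1}\bigcap_{k\geq l}B_k.
\]
There are $m^{dk}$ cubes in $\mathcal D_k$. By Lemma \ref{decay} and the choice of $\epsilon$,
\[
\omega(A_k)\leq m^{dk}\epsilon^{k/3}=m^{-k}.
\]
Hence $\omega((E\cap Q_0)\setminus B)=0$ by the Borel--Cantelli lemma.

Let $\alpha>d-\rho/3=s+2\rho/3$. Every subcube $R$ of a cube $Q\in\mathcal D_k$ satisfies
$(\diam R)^\alpha\leq n^{\alpha/2}m^{-k(\alpha-s)}(\side R)^s$. Therefore $\Haus^\alpha_\infty(E\cap Q)\leq n^{\alpha/2}m^{-k(\alpha-s)}c(Q)$, and Lemma \ref{count} yields
\[
\Haus^\alpha_\infty(B_k)\leq n^{\alpha/2}m^{-k(\alpha-s)}\sum_{\substack{Q\in\mathcal D_k\\ N(Q)<k/3}}c(Q)\leq n^{\alpha/2}m^{-k(\alpha-s)}m^{2\rho k/3}.
\]
The right side tends to zero as $k\to\infty$. Thus each set $\bigcap_{k\geq l}B_k$ has zero $\Haus^\alpha$ measure, and so does $B$. This holds for every $\alpha>d-\rho/3$, so $\dim_HB\leq d-\rho/3$.
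\end{proof}

\section{Remarks on Bourgain constants}\label{sec:constants}

\begin{remark}[size of $\beta_n$]
The parameters were chosen in the order $m$, $\epsilon$, $\varphi$, $\delta$, $j$, $\rho$, each depending only on $n$. The resulting $\beta_n$ is very small, and we have made no attempt to optimize it.
\end{remark}

\begin{remark}[harmonic measure]
The same argument proves Bourgain's theorem in $\RR^n$ for $n\geq3$. Use Euclidean cubes and $d=n$, let $W$ be the Newtonian kernel, put $f=-\Delta\varphi$, and read ``(super)harmonic function'' for ``(super)temperature''. The exponents $n$ and $n+1$ in \eqref{e:kernel} and Lemma \ref{frostman} become $d-2$ and $d-1$. The constant obtained in this way is far smaller than those of \cite{CS} and \cite{BJ}.
\end{remark}

\end{document}
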